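# A short proof of diffusion for a periodic Schrödinger equation with Markovian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schenker, Tilocco and Zhang proved a central limit theorem, diffusive scaling, and the weak-coupling law $D(\lambda)\sim\lambda^{-2}D^0$ for a lattice quantum particle in a periodic potential perturbed by Markovian noise. We give a short, self-contained proof of their full theorem. It evolves observables rather than states and rests on three elementary inequalities. It needs neither their sectoriality hypothesis nor their hypothesis of ballistic motion, and it uses only one moment of the hopping kernel.

## 1. The theorem and what is new

On $\ell^2(\mathbb Z^d)$ consider

$$i\partial_t\psi_t=H_{\omega(t)}\psi_t,\qquad H_\omega=H+\lambda V_\omega,\qquad H=H_0+U, \tag{1}$$

under the following assumptions.

**Hamiltonian.** The hopping is $H_0(x,y)=h(x-y)$, where $h(0)=0$, $h(-\xi)=\overline{h(\xi)}$ and $\sum_\xi|\xi||h(\xi)|<\infty$. The support of $h$ generates $\mathbb Z^d$. The operator $U$ is multiplication by a real function that is periodic under $\Gamma=p_1\mathbb Z\times\dots\times p_d\mathbb Z$.

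**Noise.** The process $\omega(t)$ is a right-continuous Markov process on a compact Hausdorff space $\Omega$, with invariant probability measure $\mu$. The group $\mathbb Z^d$ acts on $\Omega$ by $\mu$-preserving maps $\tau_x$, and $\tau_x$ carries the law of the process started at $\alpha$ to that of the process started at $\tau_x\alpha$.

Write $\mathbb E_\alpha$ for expectation given $\omega(0)=\alpha$, and $\mathbb E=\int\mathbb E_\alpha\,\mu(d\alpha)$. Let $e^{-tN}f(\alpha)=\mathbb E_\alpha f(\omega(t))$ be the transition semigroup on $L^2(\mu)$, and let $B=N^\dagger$. We assume that, for some $T>0$,

$$\operatorname{Re}\langle f,Bf\rangle\ge T^{-1}\Big\|f-\int f\,d\mu\Big\|^2,\qquad f\in\mathcal D(B). \tag{2}$$

**Potential.** The operator $V_\omega$ is multiplication by $v_x(\omega)=v(\tau_x\omega)$, where $v$ is real, $|v|\le1$ and $\int v\,d\mu=0$. There is $\chi>0$ such that $\|B^{-1}(v_x-v_y)\|\ge\chi$ for all $x\ne y$.

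**Theorem.** *For each $\lambda>0$ there is a real positive definite $d\times d$ matrix $D=D(\lambda)$ with the following properties.*

**(a)** *For every normalized $\psi_0\in\ell^2(\mathbb Z^d)$ and every bounded continuous $f:\mathbb R^d\to\mathbb R$,*

$$\lim_{t\to\infty}\sum_x f\Big(\frac x{\sqrt t}\Big)\,\mathbb E|\psi_t(x)|^2=\int_{\mathbb R^d}f(r)\,\frac{e^{-r\cdot D^{-1}r/2}}{\sqrt{(2\pi)^d\det D}}\,dr. \tag{3}$$

**(b)** *If also $\sum_x|x|^2|\psi_0(x)|^2<\infty$, then $t^{-1}\sum_x|x|^2\,\mathbb E|\psi_t(x)|^2\to\operatorname{tr}D$, and (3) holds for every continuous $f$ with $f(r)=O(1+|r|^2)$.*

**(c)** *As $\lambda\to0$, the matrix $\lambda^2D(\lambda)$ converges to a positive definite matrix $D^0$.*

### Previous results

Pillet [P] found a Feynman–Kac formula for Markovian potentials. Tcheremchantsev [T] used it to prove diffusive moment bounds up to logarithms. Kang and Schenker [KS] proved diffusion and the $\lambda^{-2}$ law for $U=0$, and Musselman and Schenker [MS] treated higher moments. Schenker [S] proved the central limit theorem for a class of random static potentials that excludes nonconstant periodic ones.

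The periodic case is the main theorem of Schenker, Tilocco and Zhang [STZ, §2.2]. To my knowledge, theirs is the only previous proof. They assume in addition that $B$ is sectorial, that $\sum|\xi|^2|h(\xi)|<\infty$, and, for (c), that $e^{-itH}\delta_0$ is ballistic along each coordinate axis. The theorem above therefore contains theirs. (The normalizing factor $(\det D)^{-1/2}$ is missing from the density displayed in their arXiv version.)

### What is new

The main contribution is the proof. The weaker hypotheses are a by-product.

| Step | Proof in [STZ] | Proof here |
|---|---|---|
| Framework | Vector-valued Floquet transform on several augmented spaces | One Hilbert space of observables |
| Relaxation | Nested Schur complements and analytic semigroups | Three inequalities and Plancherel's theorem |
| Gaussian limit | Perturbation theory for eigenvalues, Riesz projections and semigroups | One explicit approximate eigenvector |
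| Second moments | Five-term expansion of a twice-differentiated semigroup | One velocity correlation |
| Weak coupling | Resolvent limit lemmas, further Schur complements and comparison with ballistic dynamics | A weak limit and a lower bound valid for all $\lambda$ |

No lemma from the papers above is used. The only outside tools are textbook ones: basic semigroup theory, weak compactness, and the theorems of Plancherel, Stone and Lévy.

Several ideas are borrowed, although everything needed is proved below.

- Lemma 1 is a form of Pillet's formula.
- The splitting in §3, and the idea of applying the inverse noise generator to the random component, come from [KS, STZ].
- Our Hilbert space is equivalent to their zero-momentum fibre. We use its multiplicative structure, which is familiar from linear response theory [BES, BGKS].
- Proposition 3 ends with the standard Plancherel argument for the Gearhart–Prüss theorem [G, Pr].
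- The lower bound in §4 is in the spirit of Mazur [M] and Jung–Rosch [JR]. Lemma 4 is due to Friedland [F].
- Section 5 is the perturbed test function method [K].

## 2. Covariant observables

Inner products are linear in the second argument. Constants may depend on $\lambda$ unless stated otherwise.

Let $\Lambda$ be a period cell and $n=|\Lambda|$. Let $\mathcal H$ be the Hilbert space of matrices $F=(F(x,y))_{x,y\in\mathbb Z^d}$, with entries in $L^2(\mu)$, such that

$$F(x+a,y+a)=F(x,y)\circ\tau_a\quad(a\in\Gamma),\qquad 
\|F\|^2:=\frac1n\sum_{y\in\Lambda}\sum_{x\in\mathbb Z^d}\int|F(x,y)|^2d\mu<\infty .$$

We write $F_\omega$ for the value of $F$ at $\omega$. We call $F$ *bounded* if $\|F\|_\infty:=\sup_\omega\|F_\omega\|_{\ell^2\to\ell^2}$ is finite. Clearly $\|F\|\le\|F\|_\infty$. The matrices $I$, $H$ and $V$ are bounded elements of $\mathcal H$, and $\|I\|=1$.

The sum defining $\|F\|$ runs over representatives of $(\mathbb Z^d\times\mathbb Z^d)/\Gamma$, so it may equally be taken over $x\in\Lambda$, $y\in\mathbb Z^d$. Hence $F\mapsto F^*$ is an antilinear isometry.

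Left multiplication by a bounded $M\in\mathcal H$ acts column by column. It has norm at most $\|M\|_\infty$, and its adjoint is left multiplication by $M^*$. The same holds for right multiplication, since $FM=(M^*F^*)^*$. Thus

$$\mathcal AF=[H,F],\qquad \mathcal VF=[V,F]$$

define bounded self-adjoint operators on $\mathcal H$, and $\|\mathcal V\|\le2$.

To return from $\mathcal H$ to wave functions we use one inequality. If $F\in\mathcal H$ is deterministic (independent of $\omega$), each of its columns has $\ell^2$ norm at most $\sqrt n\|F\|$. Cut a unit vector $\psi$ at radius $\rho\ge1$. The inner part has $\ell^1$ norm at most $C\rho^{d/2}$, so for bounded deterministic $F$,

$$\|F\psi\|_{\ell^2}\le C\rho^{d/2}\|F\|+\|F\|_\infty\,\|\psi\mathbf 1_{|x|>\rho}\|_{\ell^2}. \tag{4}$$

### The evolution

Fix $k\in\mathbb R^d$ and let $X$ be multiplication by $k\cdot x$. Define

$$K_\varepsilon=e^{-i\varepsilon X}He^{i\varepsilon X}-H,\qquad J=i[H,X].$$

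These are the convolution operators with kernels $(e^{-i\varepsilon k\cdot\xi}-1)h(\xi)$ and $-i(k\cdot\xi)h(\xi)$. Both are self-adjoint and have zero diagonal, so they are orthogonal to $I$. By dominated convergence, $\|K_\varepsilon/\varepsilon-J\|_\infty\to0$ as $\varepsilon\to0$.

Let $W_t$ be the unitary propagator of (1). Then $W_t^\varepsilon=e^{-i\varepsilon X}W_te^{i\varepsilon X}$ is the propagator for $H_{\omega(t)}+K_\varepsilon$, and

$$e^{i\varepsilon X}W_t=W_t\,e^{i\varepsilon X}\,(W_t^\varepsilon)^*W_t. \tag{5}$$

The semigroup $e^{-tN}$ commutes with the shifts, so it acts entrywise on $\mathcal H$. On $\mathcal D(N)\subset\mathcal H$ put

$$L=N-i\mathcal A-i\lambda\mathcal V,\qquad L_\varepsilon F=LF-iK_\varepsilon F .$$

These are bounded skew-adjoint perturbations of $N$. Hence $e^{-tL}$ and $e^{-tL_\varepsilon}$ are contraction semigroups.

**Lemma 1.** *For bounded $F\in\mathcal H$ and every $\varepsilon\in\mathbb R$,*

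$$(e^{-tL_\varepsilon}F)_\alpha=\mathbb E_\alpha\big[(W_t^\varepsilon)^*F_{\omega(t)}W_t\big]. \tag{6}$$

*In particular, $\|e^{-tL_\varepsilon}F\|_\infty\le\|F\|_\infty$.*

*Proof.* Let $\mathcal C_\omega M=i(H_\omega+K_\varepsilon)M-iMH_\omega$, so that $L_\varepsilon=N-\mathcal C$. For any fixed bounded operator $M$ we have, in the strong sense,

$$(W_t^\varepsilon)^*MW_t=M+\int_0^t(W_s^\varepsilon)^*(\mathcal C_{\omega(s)}M)W_s\,ds. \tag{7}$$

Iterate, and then take $M=F_{\omega(t)}$:

$$(W_t^\varepsilon)^*F_{\omega(t)}W_t=\sum_{m\ge0}\ \int_{0<s_1<\dots<s_m<t}\mathcal C_{\omega(s_1)}\cdots\mathcal C_{\omega(s_m)}F_{\omega(t)}\,ds .$$

The $m$th term has operator norm at most $(Ct)^m\|F\|_\infty/m!$. By the Markov property, applied entrywise, the $\mathbb E_\alpha$-expectation of its integrand is the value at $\alpha$ of

$$e^{-s_1N}\mathcal C\,e^{-(s_2-s_1)N}\cdots\mathcal C\,e^{-(t-s_m)N}F.$$

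The resulting series is the Dyson series of $e^{-t(N-\mathcal C)}F$. ∎

## 3. Exponential relaxation

Let $PF=\int F\,d\mu$ be the orthogonal projection onto deterministic matrices, and let $Q=1-P$. Then $P$ commutes with $\mathcal A$, and $NP=0$, $PN=0$, $P\mathcal VP=0$. Split $F$ orthogonally as

$$F=F_1+F_2+F_3,$$

where $F_1$ is the diagonal part of $PF$, $F_2$ is the off-diagonal part of $PF$, and $F_3=QF$. Note that $\mathcal VF_1=0$. Each of our three assumptions controls one component.

*The noise controls $F_3$.* Condition (2) is equivalent to $\|e^{-tB}\|\le e^{-t/T}$ on mean-zero functions. Taking adjoints shows that (2) also holds for $N$. So $\operatorname{Re}\langle F,NF\rangle\ge\|F_3\|^2/T$, and $N$ has an inverse of norm at most $T$ on $\operatorname{Ran}Q$.

*The potential controls $F_2$.* For $x\ne y$ and $w=v_x-v_y$, we have $(N^{-1}\mathcal VF_2)(x,y)=F_2(x,y)N^{-1}w$ and

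$$2\|N^{-1}w\|\ge\operatorname{Re}\langle N^{-1}w,w\rangle=\operatorname{Re}\langle w,B^{-1}w\rangle\ge\chi^2/T .$$

*The hopping controls $F_1$.* The matrix $\mathcal AF_1$ has entries $h(x-y)(F_1(y,y)-F_1(x,x))$. It is off-diagonal. Since $\operatorname{supp}h$ generates $\mathbb Z^d$, it vanishes only if $F_1\in\mathbb CI$. Moreover $F_1$ lies in a space of dimension $n$, and $F\perp I$ implies $F_1\perp I$.

Thus there is $c>0$, independent of $\lambda$, such that

$$\|N^{-1}\mathcal VF_2\|\ge c\|F_2\|,\qquad\|\mathcal AF_1\|\ge c\|F_1\|\qquad\text{for all }F\perp I. \tag{8}$$

The equation $G=(L+z)F$ has the two components

$$PG=(z-i\mathcal A)(F_1+F_2)-i\lambda P\mathcal VF_3, \tag{9}$$

$$QG=(N+z-i\mathcal A-i\lambda Q\mathcal V)F_3-i\lambda\mathcal VF_2. \tag{10}$$

**Lemma 2.** *Let $F\in\mathcal D(N)$, $F\perp I$, $\operatorname{Re}z\ge0$ and $G=(L+z)F$. With $C$ independent of $\lambda$ and $z$,*

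$$\|F_3\|^2\le T\operatorname{Re}\langle F,G\rangle, \tag{11}$$

$$\lambda\|F_2\|\le C\big(\|QG\|+(1+\lambda+|z|)\|F_3\|\big), \tag{12}$$

$$\|F_1\|\le C\big(\|G\|+(1+|z|)\|F_2\|+\lambda\|F_3\|\big). \tag{13}$$

*Proof.* Inequality (11) follows from $\operatorname{Re}\langle F,G\rangle\ge\operatorname{Re}\langle F,NF\rangle$. For (12), apply $N^{-1}$ to (10) and use (8). For (13), use (9) and (8), noting that $\|(z-i\mathcal A)F_1\|\ge\|\mathcal AF_1\|$ because $F_1\perp\mathcal AF_1$. ∎

**Proposition 3.** *For each $\lambda>0$ there are $C,\gamma>0$ such that*

$$\|e^{-tL}F-\langle I,F\rangle I\|\le Ce^{-\gamma t}\|F\|\qquad(F\in\mathcal H,\ t\ge0). \tag{14}$$

*In particular, $L$ has the bounded inverse $L^{-1}=\int_0^\infty e^{-tL}dt$ on $I^\perp$.*

*Proof.* Since $LI=L^\dagger I=0$, it suffices to work on the invariant subspace $I^\perp$. In the notation of Lemma 2, we claim that

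$$\|F\|\le C(\|G\|+\|F_3\|)\qquad\text{uniformly for }\operatorname{Re}z\ge0 .$$

Equation (9) gives $|z|\|PF\|\le\|G\|+C\|F\|$, which proves the claim for all sufficiently large $|z|$. For the remaining bounded set of $z$, the claim follows from (12) and (13).

By (11), $\|F_3\|\le(T\|F\|\|G\|)^{1/2}$. Hence $\|F\|\le b\|G\|$ with $b$ independent of $z$. The resolvent $R(z)=(L+z)^{-1}$ exists for $\operatorname{Re}z>0$ by contractivity, and we have shown that its norm on $I^\perp$ is at most $b$.

Now let $F\perp I$ be arbitrary, and let $0<a<1$. The resolvent identity gives $\|R(a+is)F\|\le(1+b)\|R(1+is)F\|$ for real $s$. The function $s\mapsto R(a+is)F$ is the Fourier transform of $\mathbf 1_{t>0}\,e^{-at}e^{-tL}F$, so Plancherel's theorem gives

$$\int_0^\infty e^{-2at}\|e^{-tL}F\|^2dt\le(1+b)^2\int_0^\infty e^{-2t}\|e^{-tL}F\|^2dt\le(1+b)^2\|F\|^2 .$$

Let $a\to0$. Since $\|e^{-tL}F\|$ is nonincreasing, we obtain $t\|e^{-tL}F\|^2\le(1+b)^2\|F\|^2$. So $e^{-tL}$ has norm at most $1/2$ on $I^\perp$ at $t=4(1+b)^2$. Iterating gives (14). ∎

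## 4. The diffusion matrix

Let $\sigma(t)=\langle J,e^{-tL}J\rangle$. It decays exponentially by (14). It is real, because $J$ and $e^{-tL}J$ are self-adjoint matrices, the latter by (6). Since $J$ is linear in $k$, the Green–Kubo formula

$$k\cdot Dk=2\int_0^\infty\sigma(t)\,dt=2\langle J,L^{-1}J\rangle \tag{15}$$

defines a real symmetric matrix $D=D(\lambda)$.

Let $\Pi$ be the orthogonal projection onto $\operatorname{Ran}P\cap\ker\mathcal A$, the space of deterministic observables that commute with $H$. Then $\Pi P=\Pi$ and $\Pi\mathcal A=0$. Take $F=L^{-1}J$ and $z=0$ in (9), and apply $\Pi$:

$$\Pi J=-i\lambda\,\Pi\mathcal VF_3. \tag{16}$$

Together with (11), this gives, for every $\lambda>0$,

$$k\cdot D(\lambda)k\ \ge\ \frac2T\|F_3\|^2\ \ge\ \frac{\|\Pi J\|^2}{2T\lambda^2}. \tag{17}$$

Positive definiteness of both $D(\lambda)$ and $D^0$ will therefore follow once we show that $\Pi J\neq0$ for $k\ne0$. This uses a fact about finite matrices.

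**Lemma 4** (Friedland). *Fix an $n\times n$ matrix $A$ and a polynomial $p$. The set $\Sigma$ of $z\in\mathbb C^n$ for which $\operatorname{diag}(z)+A$ has characteristic polynomial $p$ is finite.*

*Proof.* Let $e_j$ be the $j$th elementary symmetric polynomial. Comparing coefficients of the characteristic polynomial shows that, on $\Sigma$, $e_j(z)$ agrees with a polynomial of degree less than $j$. The identity

$$z_l^n=\sum_{j=1}^n(-1)^{j-1}e_j(z)z_l^{n-j}$$

then shows that, on $\Sigma$, each $z_l^n$ agrees with a polynomial of total degree less than $n$. By induction on the degree, every polynomial agrees on $\Sigma$ with a combination of the $n^n$ monomials whose exponents are all less than $n$. Polynomials interpolate arbitrary data on finite sets, so $|\Sigma|\le n^n$. ∎

**Lemma 5.** *If $k\ne0$, then $\Pi J\ne0$.*

*Proof.* Suppose $\Pi J=0$. For $a\in\Gamma$ let $S_a\phi(x)=\phi(x+a)$. For every $m\ge0$ the matrix $H^mS_a$ lies in $\operatorname{Ran}\Pi$, so

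$$0=n\langle H^mS_a,J\rangle=\sum_{x\in\Lambda}(H^mJ)(x,x+a).$$

The matrices $H$ and $J$ are periodic and have summable rows. For $\theta\in\mathbb R^d$ they therefore act on the $n$-dimensional space of functions satisfying $\phi(x+a)=e^{i\theta\cdot a}\phi(x)$ for all $a\in\Gamma$. Call these actions $H(\theta)$ and $J(\theta)$. Then

$$\operatorname{tr}\big(H(\theta)^mJ(\theta)\big)=\sum_{a\in\Gamma}e^{i\theta\cdot a}\sum_{x\in\Lambda}(H^mJ)(x,x+a)=0 .$$

Use the basis of plane waves $e^{i(\theta+q)\cdot x}$, where $q_j\in\{2\pi l/p_j:0\le l<p_j\}$. In this basis

$$H(\theta)=\operatorname{diag}\big(\hat h(\theta+q)\big)_q+\hat U,\qquad J(\theta)=k\cdot\nabla H(\theta).$$

Here $\hat h(\theta)=\sum_\xi h(\xi)e^{-i\theta\cdot\xi}$ is $C^1$, and the matrix $\hat U$ does not depend on $\theta$.

It follows that $k\cdot\nabla\operatorname{tr}H(\theta)^{m+1}=0$ for all $m\geq 0$. By Newton's identities, the characteristic polynomial of $H(\theta+sk)$ does not depend on $s\in\mathbb R$. By Lemma 4, the continuous function $s\mapsto\hat h(\theta+sk)$ takes finitely many values, so it is constant.

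Thus $k\cdot\nabla\hat h\equiv0$, which means that $k\cdot\xi=0$ for all $\xi\in\operatorname{supp}h$. This forces $k=0$. ∎

By (17) and Lemma 5, $D(\lambda)$ is positive definite.

## 5. Proof of (a)

We construct an approximate eigenvector of $L_\varepsilon$. Write $K=K_\varepsilon$ and set

$$\kappa=\langle K,L^{-1}K\rangle,\qquad\Phi_1=iL^{-1}K,\qquad\Phi_2=L^{-1}(iK\Phi_1+\kappa I).$$

The last definition makes sense because $\langle I,iK\Phi_1\rangle=-\kappa$. We have $\operatorname{Re}\kappa\ge0$ by (11). As $\varepsilon\to0$,

$$\kappa/\varepsilon^2\to\tfrac12k\cdot Dk,\qquad \|\Phi_1\|=O(\varepsilon),\qquad\|\Phi_2\|=O(\varepsilon^2).$$

For $\Phi=I+\Phi_1+\Phi_2$, direct substitution gives

$$(L_\varepsilon-\kappa)\Phi=-iK\Phi_2-\kappa(\Phi_1+\Phi_2)=O(\varepsilon^3).$$

By contractivity,

$$e^{-tL_\varepsilon}\Phi-e^{-t\kappa}\Phi=-\int_0^te^{-(t-s)\kappa}e^{-sL_\varepsilon}(L_\varepsilon-\kappa)\Phi\,ds=O(t\varepsilon^3).$$

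Hence, for small $\varepsilon>0$ and all $t\ge0$,

$$\|e^{-tL_\varepsilon}I-e^{-t\kappa}I\|\le C(\varepsilon+t\varepsilon^3).$$

Take $\varepsilon=t^{-1/2}$ and let $t\to\infty$. By Lemma 1, the deterministic contractions

$$M_t:=\mathbb E[(W_t^\varepsilon)^*W_t]=Pe^{-tL_\varepsilon}I$$

converge in $\mathcal H$ to $e^{-k\cdot Dk/2}I$. Apply (4) to the difference, letting first $t\to\infty$ and then $\rho\to\infty$. This shows that the convergence also holds strongly on $\ell^2$. Therefore, by (5),

$$\sum_xe^{ik\cdot x/\sqrt t}\,\mathbb E|\psi_t(x)|^2=\langle e^{-i\varepsilon X}\psi_0,M_t\psi_0\rangle\longrightarrow e^{-k\cdot Dk/2}.$$

Since $k$ is arbitrary, Lévy's continuity theorem proves (a). ∎

## 6. Proof of (b)

Let $J_s=W_s^*JW_s$. By (7) with $M=I$, the derivative of $(W_t^\varepsilon)^*W_t$ at $\varepsilon=0$ is $i\int_0^tJ_s\,ds$. Apply (5) to $\psi_0\in\mathcal D(X)$ and differentiate at $\varepsilon=0$. By Stone's theorem, $\psi_t\in\mathcal D(X)$ and

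$$X\psi_t=W_t\Big(X\psi_0+\int_0^tJ_s\psi_0\,ds\Big). \tag{18}$$

For $r\le s$, write $W_s=W_{s,r}W_r$, where $W_{s,r}$ is the propagator from time $r$ to time $s$. Then

$$J_rJ_s=W_r^*\,J\,(W_{s,r}^*JW_{s,r})\,W_r .$$

Condition on the path up to time $r$ and use Lemma 1 twice:

$$\mathbb E[J_rJ_s]=Pe^{-rL}G,\qquad G:=J\,\big(e^{-(s-r)L}J\big).$$

Here $\langle I,G\rangle=\sigma(s-r)$, and $\|G\|\le Ce^{-\gamma(s-r)}$ by (14). Put $R_{r,s}=\mathbb E[J_rJ_s]-\sigma(s-r)I$. Clearly $\|R_{r,s}\|_\infty\le2\|J\|_\infty^2$, and a second application of (14) gives

$$\|R_{r,s}\|\le Ce^{-\gamma r}\|G\|\le Ce^{-\gamma s}.$$

The moment assumption implies $\|\psi_0\mathbf 1_{|x|>\rho}\|_{\ell^2}\le C/\rho$. So (4) with $\rho=(1+s)^3$ yields

$$\|R_{r,s}\psi_0\|_{\ell^2}\le C(1+s)^{-3}.$$

This bound is integrable over $0\le r\le s<\infty$. Consequently,

$$\begin{aligned}
\mathbb E\Big\|\int_0^tJ_s\psi_0\,ds\Big\|_{\ell^2}^2
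&=2\operatorname{Re}\int_0^t\!\!\int_0^s\langle\psi_0,\mathbb E[J_rJ_s]\psi_0\rangle\,dr\,ds\\
&=2\int_0^t(t-r)\sigma(r)\,dr+O(1)=t\,k\cdot Dk+O(1).
\end{aligned}$$

By (18) and the Cauchy–Schwarz inequality, $\mathbb E\|X\psi_t\|_{\ell^2}^2=t\,k\cdot Dk+O(\sqrt t)$ as $t\to\infty$. Summing over the coordinate vectors $k$ proves the first assertion of (b).

For the second, let $\nu_t$ be the probability measure with mass $\mathbb E|\psi_t(x)|^2$ at $x/\sqrt t$, and let $\nu$ be its Gaussian limit. Weak convergence gives $\liminf\int g\,d\nu_t\ge\int g\,d\nu$ for every continuous $g\ge0$. Apply this to $g(r)=C(1+|r|^2)\pm f(r)$ with $C$ large. Since the second moments converge, it follows that $\int f\,d\nu_t\to\int f\,d\nu$. ∎

## 7. Proof of (c)

In this section $0<\lambda\le1$, and constants do not depend on $\lambda$. Let $F=L^{-1}J$. Since $J$ is deterministic and off-diagonal, Lemma 2 with $z=0$ reads

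$$\|F_3\|^2\le C\|F_2\|,\qquad\lambda\|F_2\|\le C\|F_3\|,\qquad\|F_1\|\le C(1+\|F_2\|+\lambda\|F_3\|).$$

Hence $Y_\lambda=\lambda^2PF$ and $Z_\lambda=\lambda F_3$ are bounded in $\mathcal H$, uniformly in $\lambda$. Equations (9), (16) and (10) give, respectively,

$$\mathcal AY_\lambda=O(\lambda^2),\qquad\Pi\mathcal VZ_\lambda=i\Pi J,\qquad Z_\lambda=iN^{-1}(\mathcal AZ_\lambda+\mathcal VY_\lambda)+O(\lambda).$$

All operators appearing here are bounded, and hence weakly continuous. So every weak limit point $(Y,Z)$ as $\lambda\to0$ has $Z\in\mathcal D(N)$ and satisfies

$$\Pi Y=Y\perp I,\qquad PZ=0,\qquad\Pi\mathcal VZ=i\Pi J,\qquad NZ=i\mathcal AZ+i\mathcal VY. \tag{19}$$

This system has at most one solution. Indeed, the difference $(Y,Z)$ of two solutions satisfies (19) with $0$ in place of $J$, so

$$T^{-1}\|Z\|^2\le\operatorname{Re}\langle Z,NZ\rangle=\operatorname{Re}\big(i\langle Z,\mathcal VY\rangle\big)=\operatorname{Re}\big(i\langle\Pi\mathcal VZ,Y\rangle\big)=0 .$$

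Thus $Z=0$ and $\mathcal VY=\mathcal AY=0$. Now (8) gives first $Y_2=0$ and then $Y_1=0$, so $Y=0$.

By weak compactness, $Y_\lambda$ therefore converges weakly as $\lambda\to0$. Hence

$$\lambda^2\,k\cdot D(\lambda)k=2\langle J,Y_\lambda\rangle$$

converges for every $k$. By polarization, $\lambda^2D(\lambda)$ converges to a real symmetric matrix $D^0$. Finally, (17) and Lemma 5 give

$$k\cdot D^0k\ge\frac{\|\Pi J\|^2}{2T}>0\qquad(k\ne0).$$

This completes the proof of the theorem. ∎
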